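\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\TSP}{\textsc{TSP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Kernelization Complexity of Traveling Salesperson Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
An instance of the \textsc{Traveling Salesperson} problem (\TSP) consists of an edge-weighted graph and an integer $\ell$, and asks for a closed walk of weight at most $\ell$ through all vertices. We parameterize it by the size of a given vertex set whose deletion leaves a graph from a fixed minor-closed class $\F$.

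Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, we prove that a polynomial kernel exists if and only if $\F$ excludes some comb, that is, a path with a leaf attached to each vertex. The kernel works for arbitrary weights, and the lower bound holds for unit weights. In particular, there is a polynomial kernel for the distance to disjoint paths and cycles, and none for the feedback vertex number. We also give polynomial kernels for \textsc{Subset TSP} and \textsc{Waypoint Routing} parameterized by the distance to components of constant size. This settles all seven open cases in the classification of Bla\v{z}ej et al.\ (ESA 2022).
\end{abstract}

\section{Introduction}
The subject of this paper is preprocessing for the following problem.

\defproblem{\textsc{Traveling Salesperson} (\TSP)}{A connected undirected graph $G$, weights $w\colon E(G)\to\mathbb{N}_0$ in binary, and an integer $\ell$.}{Does $G$ have a closed walk of weight at most $\ell$ that visits every vertex?}

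\noindent
Already for unit weights the problem contains \textsc{Hamiltonian Cycle}, so it is NP-complete. It is fixed-parameter tractable with respect to treewidth~\cite{SS}, but for this parameter it has no polynomial kernel unless \collapse~\cite{Blazej}. This leads to the larger parameters that measure the distance to a simple class of graphs. A \emph{modulator} of $G$ to a class $\F$ is a set $X\subseteq V(G)$ with $G-X\in\F$. We write \TSP$/\F$ for \TSP{} with a modulator $X$ to $\F$ given in the input and with parameter $k=|X|$.

The closest earlier work is by Bla\v{z}ej, Choudhary, Knop, Schierreich, Such\'y and Valla~\cite{Blazej}. They gave polynomial kernels for \TSP{} parameterized by the feedback edge number and by a modulator to components of constant size. They also studied two generalizations, \textsc{Subset TSP} and \textsc{Waypoint Routing}, defined below. For \textsc{Subset TSP} they obtained a polynomial kernel for a modulator to paths of constant length, and a lower bound for a modulator to disjoint cycles. Their overview~\cite[Figure~1]{Blazej} has seven open entries, which to our knowledge have not been resolved since:
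\begin{itemize}
\item all three problems parameterized by the feedback vertex number;
\item \TSP{} parameterized by a modulator to disjoint cycles;
\item \textsc{Subset TSP} and \textsc{Waypoint Routing} parameterized by a modulator to components of constant size, and \textsc{Waypoint Routing} parameterized by a modulator to paths of constant length.
\end{itemize}
Kernels for simple paths and cycles under structural parameters were investigated by Bodlaender, Jansen and Kratsch~\cite{BJK}. Closed walks behave differently, because they may return to the modulator any number of times. Complete classifications over minor-closed classes are known for \textsc{Vertex Cover}~\cite{BJS} and \textsc{Feedback Vertex Set}~\cite{DJ}.

\paragraph{Our results}
Our main result is such a classification for \TSP. The \emph{$t$-comb} is the tree obtained from a path on $t$ vertices by attaching a leaf to each vertex. Let $\F$ be minor-closed. If $\F$ excludes a comb, then \TSP$/\F$ has a deterministic polynomial kernel (Theorem~\ref{thm:kernel}). Otherwise it has no polynomial kernel, even for unit weights, unless \collapse{} (Theorem~\ref{thm:lower}).

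The positive side covers disjoint unions of paths and cycles of any length, graphs of bounded treedepth, and all subdivisions of the latter. The degree of the polynomial depends on $\F$, and we do not optimize it. The negative side covers forests. The entry ``disjoint cycles'' is drawn below the feedback vertex number in~\cite{Blazej}, so it can also be read as referring to a class that contains all forests. The classification answers both readings: a polynomial kernel exists if the components are cycles, and does not exist if trees are allowed too.

Our second result concerns a more general problem.

\defproblem{\textsc{Waypoint Routing}}{An undirected graph $G$, waypoints $W\subseteq V(G)$, non-negative integer weights and capacities on the edges, and an integer $\ell$.}{Does $G$ have a closed walk of weight at most $\ell$ that visits all waypoints and traverses no edge more often than its capacity?}

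\noindent
Without capacities this is \textsc{Subset TSP}. Both problems have polynomial kernels for a modulator to components of constant size (Theorem~\ref{thm:wrp}). This fills the last three entries.

The kernels grow out of the idea with which Bliznets, Fomin, Golovach, Karpov, Kulikov and Saurabh~\cite{Bliznets} kernelize \textsc{Shortest Superstring}. They take a small vertex cover of the overlap graph, list the roles that another string can play relative to it, and keep the few best candidates for each role. A solution occupies few candidates, so any discarded string can be exchanged for a kept one that is free. Related marking rules appear in~\cite{BJK,Blazej}. From~\cite{Blazej} we take the comparison of a solution with the cheapest behavior of each component, and from Bougeret and Sau~\cite{BS} the recursion that moves the roots of the surviving components into the modulator.

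Two things are needed to make the exchange work for components of unbounded size. First, such a component can play exponentially many roles. Lemma~\ref{lem:split} distributes any role among several copies of the component, so that each copy receives a role of constant size. Second, candidates on the same long path are not interchangeable, as their order affects connectivity. Lemma~\ref{lem:flat} shows that a detour which cannot be moved alone can be moved together with the detour that blocks it.

\section{Basic definitions and preliminaries}\label{sec:defs}
{\bf Graphs.} Input graphs are simple, while auxiliary multigraphs may have loops and parallel edges. The graph without vertices belongs to every class. A multigraph is \emph{even} if all its degrees are even. A connected even multigraph has an Euler tour and has no bridge. We write $x\sim y$ if $x$ and $y$ lie in the same component of the multigraph under discussion.

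The \emph{depth} of a graph is its elimination distance~\cite{BD} to disjoint unions of paths. Thus a path has depth $0$, any other connected graph $H$ has depth $1+\min_v\operatorname{depth}(H-v)$, and the depth of a disconnected graph is the largest depth of a component.

\begin{lemma}\label{lem:depth}
A graph without a $t$-comb minor has depth $O(t^3)$.
\end{lemma}

\begin{proof}
A set of \emph{teeth} of a path $P$ in $H$ is a matching from inner vertices of $P$ to vertices outside $P$. Let $\kappa(H)$ be the largest size of a set of teeth of a path. If $H$ has no $t$-comb minor, then $\kappa(H)<t$. If $\kappa(H)=0$, then all degrees are at most two and the depth is at most one. So let $H$ be connected with $\kappa(H)=q\ge1$. By induction it suffices to find a set $Y$ of $O(q^2)$ vertices such that each component of $H-Y$ is a path or has $\kappa<q$.

Let $S$ consist of a path $P$ and $q$ teeth. We first bound the size of a matching formed by edges that have an end on $P$ and are not edges of $P$. For any path, a matching between the path and the other vertices has at most $q+2$ edges. Now consider a matching of chords of $P$. At most $q+2$ of them span any one edge of $P$, since they join the subpath before this edge to vertices outside that subpath. At most $q+2$ of them span pairwise edge-disjoint subpaths: take these chords as shortcuts, and match the first end of each to the skipped vertex after it. As interval graphs are perfect, the matching has at most $(q+2)^2$ chords. Hence $O(q^2)$ vertices cover all edges outside $P$ with an end on $P$. Let $Y$ consist of these vertices and $V(S)\setminus V(P)$. Every component of $H-Y$ is a subpath of $P$ or is disjoint from $S$.

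Suppose that a subgraph $S'$, disjoint from $S$, consists of a path $P'$ and $q$ teeth. Take a shortest path from $S$ to $S'$ and extend it along teeth, if necessary, to a path $Q$ from $b\in V(P)$ to $b'\in V(P')$. If $b$ is an end of $P$, append $P$ to $Q$. Otherwise append the side of $P$ that has more teeth beyond $b$, and use the first edge of the other side as a tooth at $b$. In both cases we get at least $(q+1)/2$ teeth. Doing the same at $b'$ gives a path with $q+1$ teeth, a contradiction.
\end{proof}

The next fact is a small linear dependency in the matchings connectivity matrix of Cygan, Kratsch and Nederlof~\cite{CKN}. We include a direct proof.

\begin{lemma}\label{lem:three}
Let $Q$ be a multigraph with six vertices of degree one and all other vertices of degree two. Let perfect matchings $M_0,M_1,M_2$ partition the edges of a $K_{3,3}$ on the six vertices. Then $Q+M_i$ is connected for none or for exactly two of the indices $i$.
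\end{lemma}

\begin{proof}
If $Q$ contains a cycle, no $Q+M_i$ is connected. Otherwise the three paths of $Q$ define a perfect matching $\mu$ of the six vertices, and $Q+M_i$ is connected exactly when $\mu\cap M_i=\emptyset$. The matching $\mu$ has one or three edges in $K_{3,3}$, and if two of them lie in $M_i$, then $\mu=M_i$. So $\mu$ meets exactly one or all three of the $M_i$.
\end{proof}

\head{Parameterized Complexity.} A \emph{polynomial kernel} is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of the same problem whose size and parameter are $k^{O(1)}$; see~\cite{FLSZ} for background. We use two known theorems.

\begin{theorem}[\cite{DLS}]\label{thm:DLS}
\textsc{Set Cover} parameterized by the size of the universe has no polynomial kernel unless \collapse.
\end{theorem}

\begin{theorem}[\cite{FT}]\label{thm:FT}
Given $a\in\mathbb{Q}^d$ and a positive integer $n$, one can compute in polynomial time $\bar a\in\mathbb{Z}^d$ with $\|\bar a\|_\infty\le2^{4d^3}n^{d(d+2)}$ such that $a\cdot b$ and $\bar a\cdot b$ have the same sign for all $b\in\mathbb{Z}^d$ with $\|b\|_1\le n-1$.
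\end{theorem}

Both of our kernels pass through an auxiliary problem.

\defproblem{\textsc{Eulerian Selection}}{A vertex set $V$, a set $W\subseteq V$, an integer $\ell$, and a family of \emph{slots}. Each slot offers a nonempty list of \emph{options}, and an option is a multiset of edges on $V$ with an integer cost.}{Can one choose an option in every slot, at total cost at most $\ell$, so that the resulting multigraph is even and has all its edges and all of $W$ in one component?}

\begin{lemma}\label{lem:back}
Let $\mathcal P$ be \TSP, unit-weight \TSP, \textsc{Subset TSP} or \textsc{Waypoint Routing}, parameterized by the size $k$ of a modulator to some class. Suppose that $\mathcal P$ reduces in polynomial time to instances of \textsc{Eulerian Selection} whose size, apart from the costs and $\ell$, is $k^{O(1)}$. Then $\mathcal P$ has a polynomial kernel.
\end{lemma}

\begin{proof}
As in~\cite{EKMR}, apply Theorem~\ref{thm:FT} with $n=d+1$ to the vector of all costs and $\ell$. This gives an equivalent instance of $k^{O(1)}$ bits. Since \textsc{Eulerian Selection} is in NP, it reduces to unit-weight \TSP, a special case of each of the four problems. Take all vertices of the resulting graph as the modulator.
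\end{proof}

\section{Kernels and lower bounds for TSP}\label{sec:tsp}
In this section we determine for which minor-closed classes \TSP$/\F$ has a polynomial kernel. The reduction rules operate on special instances of \textsc{Eulerian Selection}, which we call \emph{row systems}.

The vertices of a row system are \emph{nodes} and \emph{links}, and $W$ contains all of them. The slots and links are partitioned into \emph{rows}. A row is a sequence $e_0,v_1,e_1,\ldots,v_m,e_m$, read from left to right, of slots $e_i$ and links $v_i$, where $m\ge1$. Options have the following forms, where $p,q$ are nodes:
\begin{itemize}
\item an option of $e_0$ is an edge $pv_1$, and an option of $e_m$ is an edge $v_mq$;
\item an option of $e_i$, $0<i<m$, is the \emph{join}, which is the edge $v_iv_{i+1}$, or a \emph{cut} $(p,q)$, which consists of the edges $v_ip$ and $qv_{i+1}$.
\end{itemize}
We identify a choice of options with its multigraph, and call it a \emph{solution} if it is connected and even. Every link has degree two. So a choice breaks each row into \emph{segments}, which run from a node through consecutive links to a node. A segment has two \emph{end slots}, and the joins between them are its \emph{interior slots}.

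Let $X$ be a nonempty set of nodes, and call the other nodes \emph{hubs}. The system has \emph{height at most $h$ over $X$} if it comes with a rooted forest on the hubs that has the following properties. For every hub $z$, the set $A(z)$ formed by $z$ and its ancestors has at most $h$ elements. Every row is either \emph{free} and uses only nodes of $X$, or is \emph{attached} to a hub $z$ and uses only nodes of $X\cup A(z)$.

\begin{lemma}\label{lem:rows}
Fix $h$. An instance of \TSP{} with a nonempty set $X$ such that $G-X$ has depth at most $h$ can be turned in polynomial time into an equivalent row system of height at most $h$ over $X$.
\end{lemma}

\begin{proof}
Follow the definition of depth, trying all vertices at each step. In time $|V(G)|^{O(h)}$ this gives a rooted forest on the deleted vertices, which become the hubs. Adjacent hubs are comparable in the forest. The rest of $G-X$ is a disjoint union of induced paths, and the neighbors of each path lie in $X$ or in $X\cup A(z)$ for one hub $z$. Let $d$ be the distance in $G$.

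Each path $v_1\ldots v_m$ becomes a row with all options over its set $X$ or $X\cup A(z)$. A join costs $w(v_iv_{i+1})$, and an edge between a link $v$ and a node $p$ costs $d(v,p)$. For any two distinct nodes $p,q$ that lie in $X$ or in a common set $X\cup A(z)$, we add two rows with one new link each. The first slot offers $p$ at cost $0$, and the last offers $p$ at cost $0$ and $q$ at cost $d(p,q)$. These rows supply zero, one or two connections between $p$ and $q$.

An Euler tour of a solution yields, by shortest paths, a closed walk of the same weight through all vertices of $G$. Conversely, split such a closed walk at its visits to nodes. Each resulting subwalk is a single edge or visits an interval of one of the paths. Going from left to right, partition every path into intervals, each visited entirely by a different subwalk. A subwalk that is given $v_i\ldots v_j$ has ends $p,q$, named in a suitable order, and weight at least $d(p,v_i)+w(v_i\ldots v_j)+d(v_j,q)$. We replace it by this segment. Any other subwalk is dropped if it is closed, and is replaced by a connection between its ends if not. While two nodes have more than two such connections, delete two. The result is a solution whose cost is at most the weight of the walk.
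\end{proof}

A \emph{part} of a row system is a tree of its forest together with the rows attached to that tree. A choice for a part is a multigraph on $X$ and the hubs and links of the part. It is \emph{valid} if every hub has even degree and is connected to $X$. A solution restricts to a valid choice on every part.

Fix a valid choice $N$ for a part. Its options and segments are called \emph{default}. A slot is \emph{switched} in another choice $B$ if its options in $B$ and $N$ differ. For a set $D$ of switched slots, $B[D]$ is the choice that agrees with $B$ on $D$ and with $N$ elsewhere. By $\oplus$ we denote the union of copies of multigraphs that share $X$ and are otherwise disjoint.

\begin{lemma}\label{lem:split}
For every $h\ge1$ there is a constant $c$ with the following property. Let $N,B$ be valid choices for a part of height at most $h$, and let $R$ be a multigraph such that $R\oplus N\oplus B$ is connected. If $B$ has more than $c$ switched slots, then they can be partitioned into two or three nonempty sets $D_i$ so that all $B[D_i]$ are valid and $R\oplus N\oplus\bigoplus_iB[D_i]$ is connected.
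\end{lemma}

\begin{proof}
Put $t=2^{h^2+h}+h+2$, $c_1=4h2^h(4h^2+4h+2)$ and $c=2t^{h+1}(c_1+1)$. It suffices to ensure connectivity and even degrees at the hubs. Validity then follows, because a copy meets the rest only in $X$.

Superscripts denote copies, with $x^i=x$ for $x\in X$. The given multigraph is $R\oplus N^0\oplus B^1$. We move switched slots from $B^1$ to new copies $N^2,N^3$ of $N$. Identifying the vertices of $X$ makes $N$ connected and even, hence bridgeless. This gives the following observation.
\begin{itemize}
\item[$(*)$] If one default segment is deleted from a copy $N^i$, every hub $y^i$ stays connected to $X$ inside the copy. In the presence of $N^0$ we therefore have $y^i\sim y^0$.
\end{itemize}

Next we describe an operation. Let $z$ be a hub and $Z=A(z)$. A \emph{branch} at $z$ is the set of slots of one row attached to $z$, or of all rows attached in the subtree of one child of $z$. Its \emph{boundary} is $Z$. An \emph{interval} at $z$ is the set of slots between two links $v,v'$ of a row attached to $z$. Its boundary is $Z\cup\{v,v'\}$. Branches and intervals are called \emph{units}. Apart from $X$ and the boundary, no vertex is incident with options both inside and outside a unit.

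To \emph{swap} a unit in the connected multigraph $M=R\oplus N^0\oplus B^1\oplus N^2$ is to exchange the options of its slots between copies $1$ and $2$. Let us also exchange the names of the two copies of its non-boundary vertices. Then the swap only moves ends of edges: for every boundary vertex $y$, each end at $y^1$ or $y^2$ of an edge of the unit goes to the other of these two vertices. Consequently:
\begin{itemize}
\item[$(**)$] The result of swaps is connected if it satisfies $y^1\sim y^2$ for all boundary vertices $y$.
\end{itemize}

\head{Case 1.} \emph{A default segment $\sigma$ has more than $c_1$ switched interior slots, and two consecutive ones, $e$ and $f$, carry cuts $(p,q)$ and $(p',q')$ with $p,q,p',q'\in X$.}

Regard segments as edges between nodes. Around $e$ and $f$, the choice $B^1$ has three segments $s_0=(a,p)$, $s_1=(q,p')$ and $s_2=(q',b)$. We try three moves: $e$ to copy $2$, or $f$ to copy $3$, or both. None of them changes the degree of a hub, and each leaves a switched slot in copy $1$. Let $o$ be an end of $\sigma^0$. By $(*)$, after a move both nodes of each moved cut are connected to $o$, and the new copies are connected to $X$.

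Suppose that all three results are disconnected. For each, label a vertex of $R\oplus N^0\oplus B^1$ by $0$ if it is connected to $o$ in that result, and by $1$ otherwise. The labeling is not constant, so it separates the ends of some edge of $R\oplus N^0\oplus B^1$. Only the segments destroyed by the move can be separated.
\begin{itemize}
\item Moving $e$ creates the segment $(a,p')$ and gives label $0$ to $p,q$. So $a,p'$ have label $1$, and exactly $s_0,s_1$ are separated.
\item Moving $f$ creates $(q,b)$ and gives label $0$ to $p',q'$. So $q,b$ have label $1$, and exactly $s_1,s_2$ are separated.
\item Moving both creates $(a,b)$ and gives label $0$ to $p,q,p',q'$. So exactly $s_0,s_2$ are separated.
\end{itemize}
The sum of the three labelings modulo $2$ separates no edge, so it is constant. But it is $0$ at $o$ and $1$ at $q$, a contradiction.

\head{Case 2.} \emph{A default segment $\sigma$ has more than $c_1$ switched interior slots, and Case~1 does not apply.}

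Let $\sigma$ have left end $a$ and right end $b$, let its row be attached to $z$, and let $Z=A(z)$. At least $c_1/2$ of the switched interior slots join a link to a hub in $B$. Fix one such edge in each. Classify these slots by the hub, by the side on which the link lies, and by the parities of the degrees that the slots to the left of the link contribute to $Z$ in $B$. There are at most $2h2^h$ classes, so one has $m\ge4h^2+4h+2$ slots $f_1,\ldots,f_m$, listed from left to right. By symmetry, assume that each $f_j$ joins its left link $u_j$ to the hub $y$.

By $(*)$, deleting the edges and links of $\sigma^2$ leaves $M$ connected. In what remains, take a minimal tree $\Pi$ containing $Z^1\cup Z^2\cup\{a^2,b^2\}$. It has at most $2h+2$ leaves, and hence at most $h(2h+2)$ edges incident with $Z^1$. Each of these edges lies in at most two of the $m-1$ ranges of slots $[f_j,f_{j+1}]$. Choose a range containing none, and swap the interval between $u_j$ and $u_{j+1}$. This moves $f_j$ but not $f_{j+1}$. Hub degrees stay even, by the classification and because all default options in the interval are joins.

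The links $u_j^1,u_{j+1}^1$ have degree two, are not leaves of $\Pi$, and their edges to $y^1$ are not in $\Pi$. So they are not in $\Pi$, and the swap moves no end of an edge of $\Pi$. After the swap we also have $u_j^1\sim u_{j+1}^1\sim y^1$, $u_j^2\sim a^2$ and $u_{j+1}^2\sim b^2$. Thus both copies of every boundary vertex are connected to $\Pi$, and $(**)$ applies.

\head{Case 3.} \emph{Every default segment has at most $c_1$ switched interior slots.}

We first find $t$ disjoint units at one hub $z$, each containing a switched slot. Suppose that a row has more than $2t(c_1+1)$ switched slots. For $j=1,\ldots,2t$, let $u_j$ be the link after its $j(c_1+1)$-th switched slot. These links lie on pairwise different default segments, and we take the intervals between $u_{2i-1}$ and $u_{2i}$. If there is no such row, then more than $t^h$ rows contain switched slots. So some hub has $t$ branches with switched slots, and we take these.

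Let $Z=A(z)$. Choose at most $h$ paths of $N$, with ends in $Z\cup X$ and no inner vertices there, whose union connects every vertex of $Z$ to $X$. Each path has edges in at most one of our units. Indeed, a path that enters a branch lies within it, and a path that enters a row attached to $z$ is one default segment. Discard the units that these paths use. More than $2^{h^2+h}$ units remain.

Put $\rho(y)=y$ for $y\in Z$. For an interval with left boundary link $v$ and right boundary link $v'$, let $\rho(v)$ be the right end of the default segment through $v$, and let $\rho(v')$ be the left end of the default segment through $v'$. These ends lie in $Z\cup X$. For each $y\in Z$ fix a path $J_y$ from $y^1$ to $y^2$ in $M$. The \emph{signature} of a unit consists of the following numbers modulo $2$:
\begin{itemize}
\item for $y\in Z$, the difference between the degrees that the unit contributes to $y$ in $B$ and in $N$;
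\item for $y,y'\in Z$, the number of ends of edges of $J_y$ that swapping the unit moves at copies of boundary vertices $v$ with $\rho(v)=y'$.
\end{itemize}
Two remaining units have the same signature. Swap both, and call the result $M'$. All hub degrees are even. As $t\ge3$, some but not all switched slots have moved.

Let $\omega$ be the indicator function of any component of $M'$. Working modulo $2$, put $\delta(v)=\omega(v^1)+\omega(v^2)$, so that $\delta$ vanishes on $X$. The paths chosen above are intact in copies $0$ and $2$, so $\omega(y^2)=\omega(y^0)$ for $y\in Z\cup X$. Let $v$ be the left boundary link of a swapped interval, and let its default segment run from $a$ to $b=\rho(v)$. This segment contains no other boundary link, so $v^2\sim a^2$ and $v^1\sim b^1$ in $M'$. Since $a^2\sim a^0\sim b^0\sim b^2$, we get $\delta(v)=\delta(\rho(v))$. The same holds for right boundary links.

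For $y\in Z$, add up $\omega$ over both ends of all edges of $J_y$. With the ends placed as in $M$, the sum is $\delta(y)$. With the ends placed as in $M'$, it is $0$. Moving an end at a copy of $v$ changes the sum by $\delta(\rho(v))$, and these changes cancel because the two signatures agree. Hence $\delta$ vanishes on $Z$, and then on all boundary vertices. As the component was arbitrary, $(**)$ applies.
\end{proof}

Now only polynomially many roles have to be considered for a part, and we can keep the best candidates for each.

\begin{lemma}\label{lem:parts}
Fix $h\ge1$. A row system of height at most $h$ over $X$, $|X|=k$, can be turned in polynomial time into an equivalent one of height at most $h-1$ over a set of $k^{O(1)}$ nodes.
\end{lemma}

\begin{proof}
For each part $C$, let the default $N_C$ be a cheapest valid choice; if there is none, we have a no-instance. After $X$ is identified to one vertex, the part has a tree decomposition whose bags consist of this vertex, a set $A(z)$ and at most two consecutive links. The options of each slot lie within one bag. So $N_C$ is found in polynomial time by the usual dynamic programming over degree parities and connectivity partitions of bags.

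The \emph{excess} of a valid choice $B$ for $C$ is its cost minus the cost of $N_C$, which is non-negative. Let $\Delta(B)\in\mathbb{F}_2^X$ be the difference of the degree parities of $B$ and $N_C$ on $X$. Both quantities are sums over the switched slots. Call $B$ \emph{small} if it has at most $c$ switched slots, with $c$ from Lemma~\ref{lem:split}. A \emph{role} is a pair $(\Delta,E)$, where $\Delta\in\mathbb{F}_2^X$ has at most $4c$ nonzero entries and $E$ is a set of at most $4c$ pairs from $X$. A small choice $B$ \emph{plays} this role if $\Delta(B)=\Delta$ and $B$ connects every pair of $E$. There are $k^{O(c)}$ roles.

Every small choice $B$ for $C$ plays a role $(\Delta,E)$ that \emph{captures} it, meaning that vertices of $X$ connected in $B$ are connected in $N_C+E$. To see this, consider the components of the common subgraph of $B$ and $N_C$. Pick a vertex of $X$ in each component that meets $X$ and contains an end of one of the at most $2c$ other edges of $B$. Let $E$ be a spanning forest of the connectivity relation of $B$ on these at most $4c$ vertices.

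Here and below, if fewer candidates exist than a rule asks for, all are marked.

\head{Rule 1.} For each role, rank the parts by the least excess of a small choice playing it, and mark the first $2k+1$. For each pair $x,y\in X$, mark $2k+1$ parts whose defaults connect $x$ and $y$.

\head{Rule 2.} Choose at most $k$ unmarked parts whose defaults together have the same degree parities on $X$ as the defaults of all unmarked parts. Delete the other unmarked parts, and subtract the costs of their defaults from $\ell$.

\medskip
Small choices can be enumerated, and the parts in Rule~2 are found by Gaussian elimination. A solution of the reduced system extends to the original one by the deleted defaults.

Conversely, let $T$ be a solution of the original system. Let $Q$ consist of $X$, the free rows as chosen in $T$, and a new copy of $N_C$ for every unmarked part $C$. The union of $Q$ with the choices of $T$ on all parts is connected. Apply Lemma~\ref{lem:split} repeatedly until all choices that come from unmarked parts are small. We get a connected multigraph $Q\oplus B_1\oplus\cdots\oplus B_m$ with the same total excess and the same sum of the vectors $\Delta$ as $T$. Each $B_i$ is the choice of $T$ on a marked part or a small choice for an unmarked part.

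At most $k-1$ of the $B_i$ suffice, together with $Q$, to connect $X$. The sum of the vectors $\Delta$ of the others is also the sum of at most $k$ of them. Retain these at most $2k$ choices and forget the rest. Define $T'$ to agree with $T$ on the free rows and on the marked parts whose choices were retained. For each retained small choice of an unmarked part, take a role that captures it. Rule~1 marked $2k+1$ parts that play this role with no greater excess, so we can let a part that is still unused play it. All remaining parts get their defaults.

Then $T'$ is even and costs no more than $T$. At most $2k$ parts differ from their defaults. Hence any pair of $X$ connected by the default of an unmarked part is connected in $T'$ by a marked part. As the roles capture the choices they replace, the free rows and marked parts of $T'$ connect $X$. So $T'$ restricts to a solution of the reduced system.

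Finally, add the roots of the $k^{O(1)}$ remaining parts to $X$.
\end{proof}

At height $0$ all rows are free, but they may be numerous and long.

\begin{lemma}\label{lem:flat}
A row system with $k$ nodes can be turned in polynomial time into an equivalent instance of \textsc{Eulerian Selection} whose size, apart from the costs and $\ell$, is $k^{O(1)}$.
\end{lemma}

\begin{proof}
Now let the \emph{default} of each slot be a cheapest option of that slot. Switched slots, default segments and the excess of an option refer to this choice. We will only fix some slots at their defaults, so we may assume that a solution exists. Put $s=4k^3$.

\head{Claim 1.} \emph{Some cheapest solution has at most $s$ switched slots.}

\smallskip
Take a cheapest solution with the fewest switched slots, and choose $k-1$ of its segments that form a spanning tree on the nodes. Let $(a,b)$ be one of them. Suppose that two of its switched interior slots have the same default cut $(p,q)$. Resetting both replaces the segment by $(a,p),(q,p),(q,b)$, which preserves parity and connectivity, a contradiction. So at most $k^2+2$ switched slots contribute to each segment of the tree. If more than $k$ other slots were switched, a nonempty set of them could be reset without changing any parity. The total is thus at most $(k-1)(k^2+2)+k\le s$, as claimed.

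\medskip
A slot \emph{touches} the one or two default segments that contain its neighboring links. Its \emph{type} records whether it is first, last or neither in its row, its default option, and the left and right ends of the segments it touches, in order. There are $O(k^4)$ types.

\head{Rule 3.} For each type and each option $\alpha$, scan the slots of this type that offer $\alpha$ in order of non-decreasing excess. Select a slot if it touches no segment touched by a slot selected earlier in this scan, and stop after $4s$ selections. Mark all segments touched by selected slots. For each ordered pair of nodes, mark $4s$ default segments with these ends. Finally, mark every default segment both of whose end slots touch segments marked so far.

\medskip
This marks $O(k^9)$ segments. Call a slot \emph{frozen} if it touches no marked segment. The last step of the rule unfreezes no end slot. Hence every unmarked segment has a frozen end slot, and all its interior slots are frozen.

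\head{Claim 2.} \emph{Some cheapest solution has at most $s$ switched slots, none of them frozen.}

\smallskip
Let $T$ be given by Claim~1. Let $e$ be a frozen slot that is switched to $\alpha$ in $T$. The scan for its type and $\alpha$ selected $4s$ slots of no greater excess. Choose one of them, $e'$, whose segments are touched neither by a switched slot of $T$ nor by a slot chosen in this way before. This is possible since fewer than $4s$ segments are excluded. For all such $e$ at once, reset $e$ and give $\alpha$ to $e'$. The new choice $T'$ has the same degrees, the same number of switched slots and no greater cost.

Let $\sigma$ be an unmarked segment with ends $a,b$. One of the $4s$ marked segments with these ends is intact in $T'$, so $a\sim b$ in $T'$. All links of $\sigma$ are connected to $a$ and $b$ through its frozen end slot. A segment touched by some $e'$ has the same ends as an unmarked segment, and is touched by no other switched slot. So its links and ends also lie in one component of $T'$. Therefore the ends of each edge lost at $e'$ are still connected. Moreover, each link next to $e$ is connected to the corresponding link next to $e'$, so each edge lost at $e$ is replaced by its counterpart at $e'$. Thus $T'$ is connected, which proves the claim.

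\medskip
It remains to treat the interior slots of a marked segment $\sigma$. We identify them with their positions in the row. If slot $i$ offers the cut $\alpha$ with excess $\varepsilon$, put $\val(i,\alpha)=(\varepsilon,i)$. Values are added coordinatewise and compared lexicographically.

Let $\alpha,\beta$ be cuts, possibly equal. An \emph{$(\alpha,\beta)$-triple} $(i,j,i')$ consists of interior slots $i,i'$ of $\sigma$ that offer $\alpha$ with $\val(i',\alpha)<\val(i,\alpha)$, and a slot $j$ strictly between them that offers $\beta$. Its \emph{value} is $\val(i,\alpha)+\val(j,\beta)$, and its \emph{window} is the closed interval with ends $i,i'$. Within the window, $\alpha$ and $\beta$ can be placed in either order for at most this value. A triple is \emph{dominated} if there are $s+1$ $(\alpha,\beta)$-triples of smaller value with pairwise disjoint windows. This can be tested greedily.

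Triples with disjoint windows have different values. So at most $s+1$ undominated $(\alpha,\beta)$-triples have pairwise disjoint windows. Since windows are intervals, we can find at most $s+1$ slots that meet the windows of all undominated $(\alpha,\beta)$-triples.

\head{Rule 4.} For each marked segment, keep its end slots and, for all $\alpha,\beta$, the slots just found. They divide the other interior slots into intervals, called \emph{cells}. In each cell and for each cut $\alpha$, keep the $s$ slots $i$ with the least $\val(i,\alpha)$. Fix every slot of the system that was not kept at its default.

\head{Claim 3.} \emph{Some cheapest solution switches only kept slots.}

\smallskip
Among the solutions of Claim~2, let $T$ minimize the sum of the positions of its switched slots. Suppose that $T$ has the cut $\alpha$ in a slot $i$ that was not kept. Then $i$ lies in a cell of a marked segment $\sigma$, and this cell has an unswitched slot $i'$ with $\val(i',\alpha)<\val(i,\alpha)$.

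Split the nodes into vertices of degree two along an Euler tour of $T$, so that $T$ becomes one cycle. Consider the sequence of cuts in the interior slots of $\sigma$, and let each cut carry its two split vertices with it. Any reordering of this sequence defines a $2$-regular multigraph, up to subdivision. Call the order \emph{good} if this multigraph is connected. Placing the cuts in distinct interior slots of $\sigma$ that offer them, in a good order, gives a solution.

By the choice of $T$, moving $\alpha$ to $i'$ gives an order that is not good. Perform this move by adjacent transpositions. At some step $\alpha$ passes a cut $\beta$, located in a slot $j$ between $i$ and $i'$, and a good order stops being good.

Take $\alpha$ and $\beta$ out of the sequence. Denote the loose ends of their left and right edges by $\alpha^-,\alpha^+$ and $\beta^-,\beta^+$. Choose any place in the remaining sequence and open the row there, leaving loose ends $u$ on the left and $u'$ on the right. Inserting $\alpha\beta$ or $\beta\alpha$ at this place adds, respectively, the matching
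\[
M_1=\{u\alpha^-,\ \alpha^+\beta^-,\ \beta^+u'\}\qquad\text{or}\qquad M_2=\{u\beta^-,\ \beta^+\alpha^-,\ \alpha^+u'\}.
\]
Together with $M_0=\{uu',\alpha^+\alpha^-,\beta^+\beta^-\}$ they partition a $K_{3,3}$. At the place of the transposition exactly one of $M_1,M_2$ gives a connected multigraph, so by Lemma~\ref{lem:three} $M_0$ does too. Up to subdivision, the multigraph given by $M_0$ does not depend on the place. By Lemma~\ref{lem:three} again, at \emph{every} place one of $\alpha\beta$ and $\beta\alpha$ gives a good order.

The window of the triple $(i,j,i')$ lies in a cell, so the triple is dominated. Among the $s+1$ disjoint windows of better triples, one contains no switched slot. Move $\alpha$ and $\beta$ into it in the good order. The new solution contradicts the choice of $T$, and the claim follows.

\medskip
A marked segment has $O(k^7)$ cells, and $O(k^5)$ slots are kept in each cell. So $O(k^{21})$ slots are kept in all. In the multigraph of fixed edges, suppress all links that are not next to a kept slot and delete loops. Delete pairs of parallel edges while a multiplicity exceeds two. What remains becomes the only option of a new slot, with the total cost of the fixed options.
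\end{proof}

\begin{theorem}\label{thm:kernel}
If a minor-closed class $\F$ excludes a comb, then \TSP$/\F$ has a polynomial kernel. The same holds for its unit-weight version.
\end{theorem}

\begin{proof}
We may assume that $X\neq\emptyset$. By Lemma~\ref{lem:depth}, the depth of $G-X$ is at most a constant $h$. Apply Lemma~\ref{lem:rows}, and then apply Lemma~\ref{lem:parts} $h$ times. The resulting row system has $k^{O(1)}$ nodes. Lemmas~\ref{lem:flat} and~\ref{lem:back} give the kernel.
\end{proof}

A short reduction shows that the condition on $\F$ cannot be relaxed.

\begin{theorem}\label{thm:lower}
Unless \collapse, \TSP{} parameterized by a modulator to disjoint unions of combs has no polynomial kernel, even for unit weights.
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Set Cover} that asks whether $q$ sets of a family $\mathcal S$ cover $U\ne\emptyset$. We assume that the sets are nonempty and that their union is $U$. Let $X=U\cup\{x_0\}$ for a new vertex $x_0$. For each set $S=\{x_1,\ldots,x_d\}\in\mathcal S$, take a comb with path $a_1\ldots a_{2d}$ and a leaf $u_j$ at each $a_j$. Join $u_{2i-1}$ and $u_{2i}$ to $x_i$, and join $a_1$ and $a_{2d}$ to $x_0$. Put $\ell=q+5\sum_{S\in\mathcal S}|S|$.

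Suppose that there is a cover with at most $q$ sets. For a set outside the cover, take the $d$ cycles $x_iu_{2i-1}a_{2i-1}a_{2i}u_{2i}x_i$, which have $5d$ edges. For a set in the cover, take the cycle
\[
x_0\,a_1u_1x_1u_2a_2\;a_3u_3x_2u_4a_4\,\cdots\,a_{2d-1}u_{2d-1}x_du_{2d}a_{2d}\,x_0,
\]
which has $5d+1$ edges. The union is spanning, connected and even, and has at most $\ell$ edges.

Conversely, consider the multigraph of a closed walk of length at most $\ell$ through all vertices. Fix a comb. Let $m$ be the number of edges incident with it, $\mu_j$ the number of edges from $u_j$ to $X$, and $\mu_0$ the number of edges from the comb to $x_0$. Then
\[
2m=\mu_0+\sum_{j=1}^{2d}(\deg a_j+\deg u_j+\mu_j).
\]
If $\mu_j\ge1$, the $j$-th term is at least $5$. If $\mu_j=0$, then $a_ju_j$ is used at least twice and $a_j$ has another edge, so the term is at least $6$. Hence $m\ge5d$. Equality forces $\mu_0=0$, all $\mu_j=1$, and degree two at all vertices of the comb. The edges used on $a_1\ldots a_{2d}$ then form its unique perfect matching. So in this case the comb is covered by cycles that each meet $X$ in one vertex.

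At most $q$ combs have $m>5d$. Every element of $U$ is connected to $x_0$, so their sets cover $U$.

The modulator has $|U|+1$ vertices. As \TSP{} is in NP and \textsc{Set Cover} is NP-hard, a polynomial kernel would contradict Theorem~\ref{thm:DLS}.
\end{proof}

Every disjoint union of combs is a subgraph of a comb, so we obtain the classification.

\begin{corollary}
Assume that $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, and let $\F$ be minor-closed. Then \TSP$/\F$, with arbitrary or with unit weights, has a polynomial kernel if and only if $\F$ excludes a comb. Moreover, none of \TSP, \textsc{Subset TSP} and \textsc{Waypoint Routing} has a polynomial kernel parameterized by the feedback vertex number.
\end{corollary}

\section{Waypoint Routing with small components}\label{sec:wrp}
Theorem~\ref{thm:kernel} does not extend to \textsc{Subset TSP}, by the lower bound of~\cite{Blazej} for disjoint cycles. The difficulty is that a walk may avoid some vertices of $X$, so the cheapest behavior of a component depends on the solution. For components of constant size, a constant number of possible defaults is enough, and we keep the best candidates relative to each of them.

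\begin{theorem}\label{thm:wrp}
For every fixed $r$, \textsc{Waypoint Routing} and \textsc{Subset TSP} have polynomial kernels parameterized by a modulator to graphs whose components have at most $r$ vertices.
\end{theorem}

\begin{proof}
We may assume that $|W|\ge2$ and, after adding one vertex to $X$, that $X$ contains a waypoint. No edge needs to be traversed more than twice. So we replace each edge by zero, one or two parallel edges according to its capacity. A \emph{solution} is now an edge set that forms a connected even subgraph containing $W$. Number the edges $e_1,\ldots,e_m$ and put $w'(e_i)=2^{m+1}w(e_i)+2^i$. Distinct edge sets have distinct $w'$-weights, and words like ``lightest'' refer to $w'$. If a solution exists, let $T$ be the lightest one. It is also optimal for $w$.

A \emph{component} means a component $C$ of $G-X$, and $T_C$ is the set of edges of $T$ with an end in $C$. A \emph{port} of a vertex $v\notin X$ is an edge from $v$ to $X$. The two lightest ports of $v$, or all if there are fewer, are \emph{primary}. Number the vertices in each component and the edges in each parallel class. The \emph{pattern} of an edge set incident with $C$ is its description by these numbers and the names of the vertices of $X$. In this way patterns can be compared between components.

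An edge set incident with $C$ is \emph{regular} if all its ports are primary. There are at most $c=2^{r^2+r}$ regular sets. We call $C$ regular if $T_C$ is. The \emph{type} of $C$ records $|V(C)|$, the numbers of its waypoints, the patterns of its regular sets, and their order by weight. There are $O(k^{2r})$ types, where $k=|X|$.

Choose at most $k-1$ \emph{protected} components such that their sets $T_C$, together with the edges of $T$ inside $X$, connect all vertices of $X$ visited by $T$. Put $s=k^2+k$.

\head{Claim 4.} \emph{At most $s$ components are protected or not regular.}

\smallskip
In each unprotected component that is not regular, fix a non-primary port $vy\in T$. If some primary port $vx$ is not in $T$, consider replacing $vy$ by $vx$. Otherwise, consider deleting $vy$ and one primary port $vx$. Either change lowers the weight and changes parities only at $x$ and $y$. In both cases $v$ stays connected, inside its component, to a port of $T$ that is not removed. In the first case this is because an even number of edges of $T$ leave any vertex set. In the second, the other primary port remains. If two components gave the same pair $(x,y)$, making both changes would give a lighter solution. This proves the claim.

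\head{Claim 5.} \emph{Each type has a regular pattern $\beta^*$ such that $T_C$ has pattern $\beta^*$ for all but at most $s+c$ components $C$ of this type.}

\smallskip
If the type has no regular component, any regular pattern will do. Otherwise let $\beta^*$ be the lightest pattern that $T$ uses on a regular component of the type. It is even on the component, covers the waypoints, and connects all vertices it meets to visited vertices of $X$. If two unprotected regular components of the type used the same other pattern, changing both to $\beta^*$ would give a lighter solution. Together with Claim~4, this proves the claim.

\medskip
Put $K=s+c+1$. The following rules do not depend on $T$.

\head{Rule 5.} For all $x,y\in X$, possibly equal, rank the components by the weight of their lightest pair of distinct non-primary ports $vx,vy$ at a common vertex $v$. Mark the first $K$.

\head{Rule 6.} Consider each type, each of its regular patterns $\beta$, and each pattern $\gamma$ with at most four ports per vertex. Rank the components of this type that contain all edges of $\gamma$ by $w'(\gamma)-w'(\beta)$. Mark the first $K$.

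\head{Claim 6.} \emph{If $C$ is unmarked, then $T_C$ has the pattern $\beta^*$ of its type.}

\smallskip
Suppose that some $v\in V(C)$ has three non-primary ports in $T$. We use the standard splitting-off operation, which replaces two edges $vx,vy$ by $xy$. Every connected component of $T-v$ sends an even number of edges to $v$. So the operation disconnects $T$ only if the two edges are the only ones from $v$ to such a component. This cannot hold for two pairs that share an edge, so some pair $vx,vy$ of our three ports can be split off safely. One of the $K$ components marked by Rule~5 for $x,y$ is regular. Its pair of ports is unused and lighter, and we put it in place of the edge $xy$. This gives a lighter solution, a contradiction.

Hence the pattern $\gamma$ of $T_C$ has at most four ports per vertex. Suppose that $\gamma\ne\beta^*$. By Claim~5, $T$ uses $\beta^*$ on one of the components $C'$ marked by Rule~6 for $\beta^*$ and $\gamma$. Exchange the patterns of $C$ and $C'$. The result is isomorphic to $T$ by a map that preserves $W$, so it is a solution. It differs from $T$ and is not heavier, a contradiction. The claim follows.

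\medskip
We now build an instance of \textsc{Eulerian Selection}. Each edge inside $X$ or incident with a marked component gets a slot that offers this edge at cost $w$, or nothing at cost $0$. For a type with $n\ge1$ unmarked components, retain one of them if $n$ is odd and two if $n$ is even, and delete the others. Create one slot for the type, with an option for each regular pattern. The option puts this pattern on the retained components, and its cost is the total $w$-weight of the pattern over all $n$ components. The set $W$ consists of the waypoints that were not deleted.

For parity and connectivity, $n$ copies of a pattern are equivalent to the one or two retained copies. So the feasible choices correspond, with the same cost, to the solutions that use one regular pattern on all unmarked components of each type. By Claim~6 these include $T$. Only $O(k^{6r+2})$ components remain, and Lemma~\ref{lem:back} completes the proof.
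\end{proof}

\begin{thebibliography}{99}
\bibitem{Blazej} V.~Bla\v{z}ej, P.~Choudhary, D.~Knop, \v{S}.~Schierreich, O.~Such\'y, T.~Valla. On polynomial kernels for Traveling Salesperson Problem and its generalizations. ESA 2022. arXiv:2207.01109.

\bibitem{Bliznets} I.~Bliznets, F.~V.~Fomin, P.~A.~Golovach, N.~Karpov, A.~S.~Kulikov, S.~Saurabh. Parameterized complexity of superstring problems. CPM 2015.

\bibitem{BJK} H.~L.~Bodlaender, B.~M.~P.~Jansen, S.~Kratsch. Kernel bounds for path and cycle problems. Theoretical Computer Science 511, 2013. arXiv:1106.4141.

\bibitem{BJS} M.~Bougeret, B.~M.~P.~Jansen, I.~Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. SIAM Journal on Discrete Mathematics 36, 2022.

\bibitem{BS} M.~Bougeret, I.~Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? Algorithmica 81, 2019.

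\bibitem{BD} J.~Bulian, A.~Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. Algorithmica 75, 2016.

\bibitem{CKN} M.~Cygan, S.~Kratsch, J.~Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. Journal of the ACM 65, 2018.

\bibitem{DJ} D.~Dekker, B.~M.~P.~Jansen. Kernelization for Feedback Vertex Set via elimination distance to a forest. arXiv:2206.04387, 2022.

\bibitem{DLS} M.~Dom, D.~Lokshtanov, S.~Saurabh. Kernelization lower bounds through colors and IDs. ACM Transactions on Algorithms 11, 2014.

\bibitem{EKMR} M.~Etscheid, S.~Kratsch, M.~Mnich, H.~R\"oglin. Polynomial kernels for weighted problems. Journal of Computer and System Sciences 84, 2017.

\bibitem{FLSZ} F.~V.~Fomin, D.~Lokshtanov, S.~Saurabh, M.~Zehavi. Kernelization: Theory of Parameterized Preprocessing. Cambridge University Press, 2019.

\bibitem{FT} A.~Frank, \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. Combinatorica 7, 1987.

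\bibitem{SS} \v{S}.~Schierreich, O.~Such\'y. Waypoint routing on bounded treewidth graphs. Information Processing Letters 173, 2022.
\end{thebibliography}

\end{document}
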